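\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\D}{{\Delta}}
\newcommand{\bD}{{\partial\Delta}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\g}{{\gamma}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\id}{{\bf 1}}
\newcommand{\tl}{{\mathrm{III}_{\lambda}}}
\newcommand{\Li}{{\mathrm L}^{\infty}}

\begin{document}

\title[Boundary algebras of tree lattices]{A short proof of the classification of boundary algebras of free uniform tree lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be the fundamental group of a finite connected graph $X$ with no vertex of degree less than three, and let $\D$ be the covering tree. G.~Robertson identified $C(\bD)\rtimes\G$ as a Cuntz-Krieger algebra and, for homogeneous $\D$, found the type of the hyperfinite factor $\Li(\bD)\rtimes\G$. We give short proofs of both results. Ergodicity and the ratio set are obtained together from one density argument. Its only combinatorial input is a count of the edges of $X$ that can be reached in $n$ steps without backtracking.
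\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a group of automorphisms of a locally finite tree $\D$. Suppose that only the identity fixes a vertex or reverses an edge, and that the graph $X=\G\backslash\D$ is finite. Such a group is called a \emph{free uniform lattice}. It is free of some finite rank $\g$, and it acts on the compact space $\bD$ of ends of $\D$. Write $\cA(\G)=C(\bD)\rtimes\G$ for the full crossed product. Given a free basis $S$ of $\G$, put $\Sigma=S\cup S^{-1}$ and, for $x,y\in\Sigma$,
\[
A(x,y)=\begin{cases}0&\text{if $xy=1$},\\ 1&\text{otherwise}.\end{cases}
\]

This article gives short proofs of the two main theorems of Robertson's paper \cite{rob}. The first is topological.

\begin{main}\label{one}
Suppose that every vertex of $\D$ has degree at least three, and that $\G$ is a free uniform lattice of rank $\g$.
\begin{itemize}
\item[(1)] The Cuntz-Krieger algebra $\cO_A$ is simple and $\cA(\G)\cong\cO_A$.
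\item[(2)] $K_0(\cA(\G))\cong\ZZ^\g\oplus\ZZ/(\g-1)\ZZ$, with $[\id]$ generating the second summand, and $K_1(\cA(\G))\cong\ZZ^\g$.
\end{itemize}
In particular $\g$ determines $\cA(\G)$, and $K_0(\cA(\G))$ determines $\G$, up to isomorphism.
\end{main}

The proof occupies Sections \ref{ck} and \ref{kth}. The generators are those of Spielberg \cite{sp} and Robertson, and the gain here is one of economy. Once projections are indexed by edges, the geometric lemmas and the induction in \cite[Section 1]{rob} give way to the two identities (\ref{shadow}). One change of basis then yields both K-groups and the class of the identity. A similar matrix reduction appears in \cite{clm}.

The second theorem accounts for the greater part of \cite{rob}, and here the method is different. The boundary carries its natural measure, which is recalled in Section \ref{measure}.

\begin{main}\label{two}
Suppose that every vertex of $\D$ has degree $q+1\ge3$, and that $\G$ is a free uniform lattice. Put $\lambda=q^{-2}$ if $X$ is bipartite and $\lambda=q^{-1}$ if it is not. Then $\Li(\bD)\rtimes\G$ is the hyperfinite $\tl$ factor.
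\end{main}

The statement in \cite{rob} allows $q=1$, but this value must be excluded. In that case $\D$ is a line, $\G\cong\ZZ$ fixes both ends, and the crossed product is abelian.

Robertson's proof extends the method of \cite{rr}. It builds an ergodic measure preserving subgroup of the full group by an infinite exhaustion. The exhaustion depends on a lemma, proved by case analysis, which completes pairs of paths to cycles of equal length. A second proof can be assembled from the literature. One passes to the Cuntz-Krieger algebra of the non-backtracking matrix of $X$ (see \cite{clm}) and applies the theorem of Enomoto, Fujii and Watatani \cite{efw}, generalized in \cite{llnsw}, which expresses the type through the spectral radius and the period of the matrix. Irreducibility and the period are supplied by Ortner and Woess \cite[Section 3]{ow}, who obtain them by splicing cycles. Ratio sets for general hyperbolic groups are studied in \cite{ino,bo}.

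The proof below uses none of these results, and needs neither the full group nor Perron-Frobenius theory. Given two sets of positive measure, we find a cylinder more than half filled by the first, and an element of $\G$ which carries it, with a prescribed scale factor, onto a cylinder more than half filled by the second. This gives ergodicity and the whole ratio set at once. Density arguments of this kind are classical; compare \cite{kn,sul}. The group element comes from Lemma \ref{count}. That lemma also follows from \cite{ow}, and what is offered as new is its proof by counting, together with the direct passage from it to Theorem \ref{two}.

Apart from the basic theory of free actions on trees, we quote only general theorems on operator algebras, of the same kind as those quoted in \cite{rob}. Each is stated where it is used.

\section{The Cuntz-Krieger generators}\label{ck}

Graphs are understood as in \cite{ser}, so loops and multiple edges are allowed. An edge $e$ is directed, with origin $o(e)$, terminus $t(e)$ and reverse $\bar e\ne e$. The degree of a vertex is the number of edges with that origin.

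The \emph{shadow} $\Om_e$ of an edge $e$ of $\D$ is the set of ends of geodesic rays with first edge $e$. Shadows are clopen, and
\begin{equation}\label{shadow}
g\Om_e=\Om_{ge}\quad(g\in\G),\qquad \Om_{\bar e}=\bD-\Om_e.
\end{equation}
Let $p_e\in C(\bD)$ be the characteristic function of $\Om_e$, and let $u_g\in\cA(\G)$ be the unitary corresponding to $g$. Then $u_gp_eu_g^*=p_{ge}$ and $p_{\bar e}=\id-p_e$.

Lift a maximal tree of $X$ to a finite subtree $T$ of $\D$. The translates $gT$ partition the vertices of $\D$. The elements $x\ne1$ for which some edge leads from $T$ to $xT$ form a set $\Sigma=S\cup S^{-1}$, where $S$ is a free basis of $\G$ \cite[I.3.3]{ser}. Since $\D$ is a tree, the edge from $T$ to $xT$ is unique. Call it $e_x$ and write $p_x=p_{e_x}$. As all degrees are at least three, $X$ has more geometric edges than vertices, so $\g\ge2$.

Recall that $\cO_A$ is the universal $C^*$-algebra generated by partial isometries $s_x$, $x\in\Sigma$, with
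\begin{equation}\label{rel}
\sum_x s_xs_x^*=\id,\qquad s_x^*s_x=\sum_yA(x,y)\,s_ys_y^*.
\end{equation}
A Cuntz-Krieger algebra is nuclear, and it is simple if its matrix is irreducible and not a permutation matrix \cite{ck}. In our case $\#\Sigma\ge4$, so all entries of $A^2$ are positive and $\cO_A$ is simple.

\begin{proof}[Proof of Theorem \ref{one}\,{\rm(1)}]
A ray from a fixed vertex of $T$ leaves $T$ exactly once, so $\sum_xp_x=\id$. The edge $xe_{x^{-1}}$ leads from $xT$ to $T$ and therefore equals $\bar e_x$. Hence
\[
u_xp_{x^{-1}}u_x^*=\id-p_x\qquad(x\in\Sigma).
\]
It follows that the elements $s_x=p_xu_x$ of $\cA(\G)$ satisfy
\[
s_xs_x^*=p_x,\qquad s_x^*s_x=\id-p_{x^{-1}},\qquad s_x+s_{x^{-1}}^*=u_x.
\]
The first two equations give (\ref{rel}), and so a unital homomorphism $\cO_A\to\cA(\G)$, which is injective by simplicity. By the third, its image contains every $u_g$, and hence every $p_{ge_x}$. These functions separate the points of $\bD$, because the line joining two ends cannot stay in one translate of $T$ and so contains an edge $ge_x$. By the Stone-Weierstrass theorem the image contains $C(\bD)$, and is therefore all of $\cA(\G)$.
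\end{proof}

\section{K-theory}\label{kth}

Let $(\delta_x)$ be the standard basis of $\ZZ^\Sigma$ and let $\sigma=\sum_{x\in\Sigma}\delta_x$. Cuntz \cite{cu} showed that $K_0(\cO_A)$ and $K_1(\cO_A)$ are the cokernel and kernel of $I-A^t$ on $\ZZ^\Sigma$, with $[\id]$ represented by $\sigma$.

\begin{proof}[Proof of Theorem \ref{one}\,{\rm(2)}]
The columns of $I-A^t$ are the vectors $c_x=\delta_x+\delta_{x^{-1}}-\sigma$. They satisfy
\[
c_{x^{-1}}=c_x,\qquad \sum_{x\in S}c_x=(1-\g)\sigma.
\]
Fix $z\in S$. The span of the $2\g$ vectors
\[
\delta_x\quad(x\in S),\qquad c_x\quad(x\in S-\{z\}),\qquad \sigma
\]
contains $c_z$, and hence every $\delta_{x^{-1}}$. So these vectors are a basis of $\ZZ^\Sigma$. The image of $I-A^t$ is spanned by $(\g-1)\sigma$ and the $c_x$ with $x\in S-\{z\}$. The cokernel is therefore $\ZZ^\g\oplus\ZZ/(\g-1)\ZZ$, with $\sigma$ generating the second summand. The image has rank $\g$, so the kernel is $\ZZ^\g$.
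\end{proof}

\section{The type of the boundary action}\label{measure}

In any graph, say that an edge $f$ \emph{follows} $e$ if $o(f)=t(e)$ and $f\ne\bar e$. Put $D_0(e)=\{e\}$, and let $D_{n+1}(e)$ be the set of edges which follow some member of $D_n(e)$. Since $\D\to X$ is a covering, it maps $D_n(e)$ onto $D_n(\G e)$ for each edge $e$ of $\D$. A \emph{walk} is a path in which backtracking is permitted.

\begin{lemma}\label{count}
Let $X$ be a finite graph with no vertex of degree less than three. There is an even integer $N>0$ such that $b\in D_N(a)$ for all edges $a,b$ whose origins are joined by a walk of even length.
\end{lemma}

The proof is given in Section \ref{appendix}.

Now assume the hypotheses of Theorem \ref{two}. Let $h=2$ if $X$ is bipartite and $h=1$ otherwise, so that $\lambda=q^{-h}$. Fix a vertex $O$ of $\D$. Call an edge $e$ \emph{outward} if it points away from $O$, and write $|e|=d(O,o(e))$. The shadows of outward edges form a base for the topology of $\bD$, and any two of them are nested or disjoint. The natural measure $\mu$ is determined by
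\[
\mu(\Om_e)=q^{-|e|}\qquad\text{($e$ outward)}.
\]

If $g\in\G$ and both $e$ and $ge$ are outward, then
\begin{equation}\label{scale}
\mu(gB)=q^{|e|-|ge|}\mu(B)\qquad\text{for all Borel sets $B\subseteq\Om_e$}.
\end{equation}
Indeed, it suffices to check this for $B=\Om_f$ with $f\in D_n(e)$, and then $|f|=|e|+n$ and $|gf|=|ge|+n$.

For fixed $g$, formula (\ref{scale}) applies to every outward edge not on the segment $[O,g^{-1}O]$, and the shadows of these edges cover $\bD$. If $X$ is bipartite then $g$ preserves the parity of the distance from $O$, so $|e|-|ge|$ is even. In all cases, therefore, $\mu$ is quasi-invariant and
\begin{equation}\label{values}
g':=\frac{d\mu\circ g}{d\mu}\quad\text{takes its values in }\{\lambda^k\,;\,k\in\ZZ\}.
\end{equation}

We need a weak form of the Lebesgue density theorem.

\begin{lemma}\label{density}
Let $Y\subseteq\bD$ be a Borel set with $\mu(Y)>0$, and let $\e>0$. For every sufficiently large $n$ there is an outward edge $a$ with $|a|=n$ and $\mu(\Om_a-Y)<\e\mu(\Om_a)$.
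\end{lemma}

\begin{proof}
By regularity there is an open set $U\supseteq Y$ with $\mu(U-Y)<\e\mu(U)$. It is a countable disjoint union of shadows of outward edges, and one of these edges must satisfy the inequality. If $a$ satisfies it, then so does some edge following $a$, because the shadows of these edges partition $\Om_a$.
\end{proof}

\begin{proposition}\label{key}
Let $Y,Z\subseteq\bD$ be Borel sets of positive measure and let $k\in\ZZ$. There exist $g\in\G$ and a Borel set $B\subseteq Y$ of positive measure such that $gB\subseteq Z$ and $g'=\lambda^k$ on $B$.
\end{proposition}

\begin{proof}
Take $N$ from Lemma \ref{count}. By Lemma \ref{density} there are outward edges $a,b$ with $|b|=|a|+N+hk$ and
\[
\mu(\Om_a-Y)<\tfrac12q^{-N}\mu(\Om_a),\qquad \mu(\Om_b-Z)<\tfrac12\mu(\Om_b).
\]
The images of $o(a)$ and $o(b)$ in $X$ are joined by a walk of even length. If $h=2$, this is because $|b|-|a|$ is even. If $h=1$, the parity of any walk can be changed by a detour around an odd cycle. Lemma \ref{count} therefore provides $e\in D_N(a)$ and $g\in\G$ with $ge=b$.

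The edge $e$ is outward, $|e|=|a|+N$ and $\Om_e\subseteq\Om_a$. By (\ref{scale}), $g$ maps $\Om_e$ onto $\Om_b$ with constant derivative $q^{-hk}=\lambda^k$. The two inequalities above thus give
\[
\mu(\Om_e-Y)<\tfrac12\mu(\Om_e),\qquad \mu(\Om_e-g^{-1}Z)<\tfrac12\mu(\Om_e).
\]
Hence $B=\Om_e\cap Y\cap g^{-1}Z$ has positive measure.
\end{proof}

Krieger's \emph{ratio set} $r(\G)$ consists of the numbers $\rho\ge0$ with the following property: given $\e>0$, every Borel set $Y$ of positive measure has a subset $B$ of positive measure such that, for some $g\in\G$, $gB\subseteq Y$ and $|g'-\rho|<\e$ on $B$. We use two standard facts.
\begin{itemize}
\item[(a)] The crossed product of an essentially free, ergodic, nonsingular action of a countable group on a standard measure space is a factor. It has type $\tl$, $0<\lambda<1$, if the ratio set is $\{0\}\cup\{\lambda^k\,;\,k\in\ZZ\}$ \cite[Corollaire 3.3.4]{co1}.
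\item[(b)] Every representation of a nuclear $C^*$-algebra generates an injective von Neumann algebra \cite{el}. For $0<\lambda<1$ there is just one injective $\tl$ factor with separable predual, and it is hyperfinite \cite{co2}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{two}]
An automorphism which fixes three ends fixes the vertex at the centre of the tripod that they span. So an element $g\ne1$ of $\G$ fixes at most two ends. Points have measure zero, since $q\ge2$, and the action is essentially free.

By Proposition \ref{key}, an invariant set and its complement cannot both have positive measure, so the action is ergodic. Taking $Y=Z$ in the same proposition shows that $r(\G)$ contains every $\lambda^k$, and hence their limit $0$. By (\ref{values}) it contains nothing else. Thus $\Li(\bD)\rtimes\G$ is a factor of type $\tl$, by (a).

Finally, $C(\bD)$ is weakly dense in $\Li(\bD)$, so this factor is generated by a representation of the nuclear algebra $\cA(\G)\cong\cO_A$ on a separable Hilbert space. Now apply (b).
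\end{proof}

\section{Appendix: Proof of the Counting Lemma}\label{appendix}

The point is that the ban on backtracking eventually has no effect on the sets $D_n(a)$. Tracking the size of a set of reachable states is a familiar device in the theory of nonnegative matrices. The monotonicity used here reflects the invariance of counting measure under the non-backtracking random walk, which is noted in \cite{ow}.

\begin{proof}[Proof of Lemma \ref{count}]
Fix $a$ and write $D_n=D_n(a)$. Suppose that exactly $j$ edges of $D_n$ have terminus $v$. An edge $f$ with origin $v$ lies in $D_{n+1}$ if and only if one of these $j$ edges differs from $\bar f$. The number of edges of $D_{n+1}$ with origin $v$ is therefore
\[
0\quad\text{if $j=0$},\qquad \deg v-1\quad\text{if $j=1$},\qquad \deg v\quad\text{if $j\ge2$}.
\]
This is always at least $j$. It exceeds $j$ when $j=1$, because $\deg v\ge3$. Summing over $v$ gives $\#D_{n+1}\ge\#D_n$, with strict inequality if $j=1$ at some vertex. Since $X$ is finite, there is an $m$ such that the case $j=1$ never occurs for $n\ge m$. In other words,
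\begin{equation}\label{free}
n\ge m,\quad e\in D_n,\quad o(f)=t(e)\quad\Longrightarrow\quad f\in D_{n+1},
\end{equation}
even when $f=\bar e$.

Choose edges $a=e_0,e_1,\dots,e_m$, each following the one before, so that $e_m\in D_m$. Continue by retracing these $m+1$ edges to $o(a)$, walking to $o(b)$ in $2s$ steps, and traversing $b$. Repeated use of (\ref{free}) gives $b\in D_{2m+2s+2}$. A walk can be lengthened by two steps by going back and forth along an edge, so $b\in D_n(a)$ for all large even $n$. There are only finitely many pairs $(a,b)$, and hence one even $N$ serves for all of them.
\end{proof}

\begin{thebibliography}{LLNSW}

\bibitem[B]{bo} L. Bowen, The type and stable type of the boundary of a Gromov hyperbolic group, {\it Geom. Dedicata} {\bf 172} (2014), 363--386.

\bibitem[Co1]{co1} A. Connes, Une classification des facteurs de type III, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 6} (1973), 133--252.

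\bibitem[Co2]{co2} A. Connes, Classification of injective factors, {\it Ann. of Math.} {\bf 104} (1976), 73--115.

\bibitem[CLM]{clm} G. Cornelissen, O. Lorscheid and M. Marcolli, On the K-theory of graph $C^*$-algebras, {\it Acta Appl. Math.} {\bf 102} (2008), 57--69.

\bibitem[Cu]{cu} J. Cuntz, A class of $C^*$-algebras and topological Markov chains II: reducible chains and the Ext-functor for $C^*$-algebras, {\it Invent. Math.} {\bf 63} (1981), 25--40.

\bibitem[CK]{ck} J. Cuntz and W. Krieger, A class of $C^*$-algebras and topological Markov chains, {\it Invent. Math.} {\bf 56} (1980), 251--268.

\bibitem[EL]{el} E. G. Effros and E. C. Lance, Tensor products of operator algebras, {\it Adv. Math.} {\bf 25} (1977), 1--34.

\bibitem[EFW]{efw} M. Enomoto, M. Fujii and Y. Watatani, KMS states for gauge action on $\cO_A$, {\it Math. Japon.} {\bf 29} (1984), 607--619.

\bibitem[INO]{ino} M. Izumi, S. Neshveyev and R. Okayasu, The ratio set of the harmonic measure of a random walk on a hyperbolic group, {\it Israel J. Math.} {\bf 163} (2008), 285--316.

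\bibitem[Kn]{kn} K. Knopp, Mengentheoretische Behandlung einiger Probleme der diophantischen Approximationen und der transfiniten Wahrscheinlichkeiten, {\it Math. Ann.} {\bf 95} (1926), 409--426.

\bibitem[LLNSW]{llnsw} M. Laca, N. S. Larsen, S. Neshveyev, A. Sims and S. B. G. Webster, Von Neumann algebras of strongly connected higher-rank graphs, {\it Math. Ann.} {\bf 363} (2015), 657--678.

\bibitem[OW]{ow} R. Ortner and W. Woess, Non-backtracking random walks and cogrowth of graphs, {\it Canad. J. Math.} {\bf 59} (2007), 828--844.

\bibitem[RR]{rr} J. Ramagge and G. Robertson, Factors from trees, {\it Proc. Amer. Math. Soc.} {\bf 125} (1997), 2051--2055.

\bibitem[Rob]{rob} G. Robertson, Boundary operator algebras for free uniform tree lattices, {\it Houston J. Math.} {\bf 31} (2005), 913--935; arXiv:math/0407266.

\bibitem[S]{ser} J.-P. Serre, {\it Trees}, Springer-Verlag, Berlin, 1980.

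\bibitem[Spi]{sp} J. Spielberg, Free-product groups, Cuntz-Krieger algebras, and covariant maps, {\it Internat. J. Math.} {\bf 2} (1991), 457--476.

\bibitem[Sul]{sul} D. Sullivan, The density at infinity of a discrete group of hyperbolic motions, {\it Publ. Math. IH\'ES} {\bf 50} (1979), 171--202.

\end{thebibliography}
\end{document}
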